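\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Density expansions and the Ornstein-Zernike equation]
{A short proof of the convergence of density expansions of correlation functions and of the Ornstein-Zernike equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Kuna and Tsagkarogiannis on a dilute classical gas in the canonical ensemble. The truncated correlation functions have expansions that converge uniformly in the volume, with coefficients given to leading order by graphs without articulation vertices. The direct correlation function has a convergent density expansion and solves the Ornstein-Zernike equation. The proof needs no polymer model and no cancellations between clusters. A single power series in variables $x_0,x_1,\ldots$ gives the canonical correlation function at $x_i=(N-i)_+/|\La|$ and the graphical expansion at $x_i=\rho$, and we compare the two values monomial by monomial.
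\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The structure of a classical fluid is described by its correlation functions, and the oldest way to compute them is to expand in powers of the density. The coefficients were found by Mayer and Montroll \cite{MMo}, and organised into a calculus of graphs by Morita and Hiroike \cite{MH} and by Stell \cite{S}. The same calculus produces the direct correlation function of Ornstein and Zernike (OZ) \cite{OZ}, on which the closures of liquid state theory are built. These computations were formal. Kuna and Tsagkarogiannis \cite{KT} justified them at low density, starting from $N$ particles in a periodic box $\La$. We give a much shorter proof of their results, which are:
\begin{enumerate}
\item\label{i1} An expansion of the truncated correlation functions in the canonical ensemble, with exponential bounds uniform in $N$ and $\La$.
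\item\label{i2} The identification of its coefficients, up to $O(1/|\La|)$, as sums over graphs without articulation vertices, and the thermodynamic limit.
\item\label{i3} The convergence in $L^1$ of the expansion of the direct correlation function, and the OZ equation, which holds up to $O(1/|\La|)$ in finite volume and exactly in the limit.
\item\label{i4} The bound $O(\rho^2)$ on the error of the Percus-Yevick closure.
\end{enumerate}
We obtain the finite volume estimates in the supremum norm, without test functions, and in an explicit range of densities.

Parts of this list can be reached in other ways. Lebowitz and Penrose \cite{LP} proved pointwise convergence of the density expansions by inverting the relation between density and activity. Jansen, Kuna and Tsagkarogiannis \cite{JKT} control the series of two-connected graphs by an inversion theorem in infinite dimensions, and Jansen \cite{J} bounds the graphical series by recurrence relations for their weights. These two papers allow inhomogeneous systems and reach larger densities than we do, but they are grand canonical and do not treat fixed $N$. In the canonical ensemble, Bogolyubov, Petrina and Khatset \cite{BPH} obtained the limiting correlation functions and their analyticity from Kirkwood-Salsburg relations; see also \cite{Re}.

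The only proof of the whole list known to us is that of \cite{KT}. It applies the convergence theorem for abstract polymer models to three different systems of weights. It also relies on the cancellations between clusters established in \cite{PT} and on the remainder estimates of \cite{PT2}. The polymer method has been refined in \cite{MP,Sc} in order to enlarge the range of densities; \cite{T} is a review.

Our proof rests on one observation. The canonical correlation functions are obtained from the activity series by replacing $z^j$ with $z_0z_1\cdots z_{j-1}$, where $z_i=Z_{N-i-1}/Z_{N-i}$ is a ratio of partition functions. Mayer's relation $\rho=\sum_kb_kz^{k+1}$ then becomes
\[
\frac{N-i}{|\La|}=\sum_{k\ge0}b_k\,z_iz_{i+1}\cdots z_{i+k}.
\]
We treat the left hand sides as independent variables $x_i$ and solve for the $z_i$. A correlation function becomes a power series in the $x_i$, which reduces to the usual density expansion when all $x_i$ equal $\rho$. At the canonical values, each of its monomials is a \emph{nonnegative} combination of falling factorials of $N$. This gives the expansion, the uniform bounds and the error $O(1/|\La|)$ together. The bound for the direct correlation function then follows from the OZ relation by a geometric series.

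To our knowledge the use of the variables $x_i$ and of this positivity is new. The other ingredients are classical, and we include their proofs. The identities \eqref{mayer} and \eqref{rec} go back to Mayer's theory \cite{MM,MMo}. Ratios of partition functions take the place of the activity already in \cite{BPH}, and are the unknowns in the polymer equations of \cite{GK}. Lemma~\ref{penrose} is Penrose's estimate \cite{P}, proved as in \cite{MiP}, and the number $0.1447\ldots$ below is that of \cite{LP}. The decompositions of graphs in Lemmas~\ref{core} and \ref{nodal} are those of \cite{MH,S}, and appear in \cite{KT} too. The OZ equation is solved in a convolution algebra in \cite{LZ,DHI}, for example.

Section~\ref{model} contains the model and the statements. Items \eqref{i1}, \eqref{i2} and \eqref{i3} are proved in Sections~\ref{pf1}, \ref{pf2} and \ref{pf3}. Section~\ref{comp}, which the proofs do not use, compares our formulation with that of \cite{KT}. Item \eqref{i4} is deduced in Section~\ref{LST}.

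\section{The model and the results}\label{model}

Let $V:\R^d\to\R\cup\{\infty\}$ be an even measurable pair potential and let $\beta>0$. The box $\La=(-\ell/2,\ell/2]^d$ is regarded as a torus. We write $V_\La(q)$ for the value of $V$ at the shortest representative of $q$, with ties broken so that $V_\La$ is even. In statements that do not involve the number of particles we also allow $\La=\R^d$, with $V_\La=V$. We assume stability and integrability: for some $B\ge0$ and all configurations,
\begin{equation}\label{hyp}
\begin{gathered}
H_\La(q_1,\ldots,q_n):=\sum_{i<j}V_\La(q_i-q_j)\ge-Bn,\\
C(\beta):=\int_{\R^d}|e^{-\beta V(q)}-1|\,dq<\infty .
\end{gathered}
\end{equation}
Stability is meant to hold on $\R^d$ and on the tori considered. This is how it is used in \cite{KT}, where the tree-graph inequality is applied on the torus, and the results are false otherwise (Remark~\ref{torus}). Put $\kappa:=e^{2\beta B}$, $f:=e^{-\beta V_\La}-1$ and $f_{i,j}:=f(q_i-q_j)$. Then $|f|\le\kappa$ and $\int_\La|f|\le C(\beta)$.

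\subsection{Partition functions and correlation functions}

The canonical partition function and correlation functions are
\begin{gather*}
Z_N:=\frac1{N!}\int_{\La^N}e^{-\beta H_\La}\,dq_1\cdots dq_N,\\
\rho^{(n)}_{\La,N}(q_1,\ldots,q_n):=\frac1{Z_N(N-n)!}\int_{\La^{N-n}}e^{-\beta H_\La}\,dq_{n+1}\cdots dq_N ,
\end{gather*}
with $Z_0=1$, $Z_N=0$ for $N<0$ and $\rho^{(n)}_{\La,N}=0$ for $n>N$. The truncated correlation functions are defined by either of the equivalent formulas
\begin{equation}\label{trunc}
\rho^{(n)}_{\La,N}=\sum_{\pi}\prod_{A\in\pi}u^{(|A|)}_{\La,N}(q_A),\qquad
u^{(n)}_{\La,N}=\sum_{\pi}\mu(\pi)\prod_{A\in\pi}\rho^{(|A|)}_{\La,N}(q_A).
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\ldots,n\}$, $q_A=(q_i)_{i\in A}$ and $\mu(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$. Given the density $\rho>0$, we put $h^{(n)}_{\La,N}:=\rho^{-n}u^{(n)}_{\La,N}$. In finite volume the role of $\rho^j$ is played by
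\[
P_N(j):=\frac{N(N-1)\cdots(N-j+1)}{|\La|^j},
\]
which vanishes for $j>N$. Since $u^{(1)}_{\La,N}=P_N(1)$, only $n\ge2$ is of interest. In the three theorems we assume
\begin{equation}\label{range}
\rho\,C(\beta)<c_0:=e^{-2\beta B}\max_{t>0}\,t(2e^{-t}-1)=0.1447\ldots\,e^{-2\beta B}
\end{equation}
and $N=\lfloor\rho|\La|\rfloor$. We write $C_n:=n!\,K^n$. The constants $c,K>0$ depend only on $\rho$, $\beta B$ and $C(\beta)$.

\begin{theorem}\label{thm1}
We have $Z_N>0$. For $n\ge2$ there are functions $B_\La(n,m,k)$ on $\La^n$, given by \eqref{B} and independent of $N$ and $\rho$, such that
\begin{equation}\label{un}
u^{(n)}_{\La,N}=\sum_{k\ge0}F_{\La,N}(n,k),\qquad
F_{\La,N}(n,k):=\sum_{m=1}^nP_N(m+k)\,B_\La(n,m,k),
\end{equation}
where terms with $m+k>N$ are omitted. Moreover,
\begin{equation}\label{bound}
\|F_{\La,N}(n,k)\|_\infty\le C_ne^{-ck}.
\end{equation}
\end{theorem}

The leading part of these coefficients is described by simple graphs with $n$ \emph{white} vertices $1,\ldots,n$ and $k$ \emph{black} vertices $n+1,\ldots,n+k$. The \emph{weight} of such a graph $g$ is the function of $q_1,\ldots,q_n$ given by
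\begin{equation}\label{weight}
\frac1{k!}\int_{\La^k}\prod_{\{i,j\}\in E(g)}f_{i,j}\;dq_{n+1}\cdots dq_{n+k}.
\end{equation}

\begin{definition}
Let $g$ be connected and $n\ge2$. A vertex $v$ is a \emph{cutpoint} if $g-v$ is disconnected, and an \emph{articulation vertex} if some component of $g-v$ has no white vertex. We call $g$ \emph{two-connected} if it has no cutpoint, and \emph{articulation free} if it has no articulation vertex. We denote by $\bar B_\La(n,k)$ the total weight of the articulation free graphs, and by $\bar C_\La(k)$ that of the two-connected graphs with $n=2$.
\end{definition}

\begin{theorem}\label{thm2}
Write $B_\La(n,m,k)=\delta_{n,m}\bar B_\La(n,k)+R_\La(n,m,k)$. Then
\begin{gather}
\rho^k\|\bar B_\La(n,k)\|_\infty\le C_ne^{-ck}\qquad(\text{also for }\La=\R^d),\label{Bbar}\\
\sum_{m=1}^nP_N(m+k)\,\|R_\La(n,m,k)\|_\infty\le\frac{C_ne^{-ck}}{|\La|},\label{rem}\\
\Big\|h^{(n)}_{\La,N}-\sum_{k\ge0}\rho^k\bar B_\La(n,k)\Big\|_\infty\le\frac{C_n}{|\La|}.\label{equiv}
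\end{gather}
In particular each $R_\La(n,m,k)$ is $O(1/|\La|)$. As $\La\uparrow\R^d$, uniformly on bounded sets, $B_\La(n,m,k)\to\delta_{n,m}\bar B_{\R^d}(n,k)$ and
\begin{equation}\label{stell}
h^{(n)}_{\La,N}\to h^{(n)}:=\sum_{k\ge0}\rho^k\bar B_{\R^d}(n,k).
\end{equation}
The series converges absolutely in the supremum norm, so $h^{(n)}$ is bounded.
\end{theorem}

For $n=2$ all these functions depend only on $q_2-q_1\in\La$. Norms $\|\cdot\|_p$ and convolutions refer to this variable. Following \cite{KT}, the direct correlation function in the canonical ensemble is
\[
c^{(2)}_{\La,N}:=\sum_{k=0}^{N-2}\rho^k\,\bar C_\La(k).
\]

\begin{theorem}\label{thm3}
For $p\in\{1,\infty\}$ we have
\begin{gather}
\rho^k\|\bar C_\La(k)\|_p\le C_2e^{-ck}\qquad(\text{also for }\La=\R^d),\label{Cbar}\\
\big\|h^{(2)}_{\La,N}-c^{(2)}_{\La,N}-\rho\,c^{(2)}_{\La,N}*h^{(2)}_{\La,N}\big\|_\infty\le\frac{C_2}{|\La|}.\label{OZN}
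\end{gather}
As $\La\uparrow\R^d$, the function $c^{(2)}_{\La,N}$, extended by zero, converges uniformly on bounded sets and in $L^1(\R^d)$ to $c^{(2)}:=\sum_{k\ge0}\rho^k\bar C_{\R^d}(k)$. This limit is analytic in the disc $|\rho|\,C(\beta)<c_0$ and solves the OZ equation
\begin{equation}\label{OZ}
h^{(2)}=c^{(2)}+\rho\,c^{(2)}*h^{(2)}.
\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 2.1, 2.7 and 2.9 in the arXiv version of \cite{KT}. The forms stated there with a test function $\phi$ follow by integration against $\phi(q_1)\cdots\phi(q_n)$, which multiplies the bounds by $\|\phi\|_1^n$. A factor $n!$ in the normalisation, and the dependence of the remainder on $k$, are discussed in Section~\ref{comp}.
\end{remark}

\section{Canonical expansion, proof of Theorem \ref{thm1}}\label{pf1}

We may assume $C(\beta)>0$, replacing it by a slightly larger number if necessary. The function $t(2e^{-t}-1)$ increases as long as $e^t<2(1-t)$ and decreases afterwards. By \eqref{range} we can therefore fix $t\in(0,1)$ such that
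\begin{equation}\label{t}
e^t<2(1-t),\qquad \rho<r:=(2-e^t)\bar z,\qquad\text{where }\ \bar z:=\frac{te^{-t}}{\kappa\,C(\beta)} .
\end{equation}

Let $\Phi_{n,k}$ be the total weight of the graphs in which every black vertex is joined by a path to a white one. By translation invariance $b_k:=\Phi_{1,k}$ is a constant, and $b_0=1$. Expand $e^{-\beta H_\La}=\prod_{i<j}(1+f_{i,j})$ into graphs and separate the components that meet $\{1,\ldots,n\}$ from the others. For every $N\ge n$ this gives
\begin{equation}\label{mayer}
\frac1{(N-n)!}\int_{\La^{N-n}}e^{-\beta H_\La}\,dq_{n+1}\cdots dq_N=\sum_{k\ge0}\Phi_{n,k}\,Z_{N-n-k}.
\end{equation}
Taking $n=1$ and integrating over $q_1$, we obtain
\begin{equation}\label{rec}
\frac N{|\La|}\,Z_N=\sum_{k\ge0}b_k\,Z_{N-1-k}.
\end{equation}
Define $a_{n,k}$ like $\Phi_{n,k}$, but with the absolute value of the sum over graphs under the integral, and with a supremum over $q_1,\ldots,q_n$. Thus $\|\Phi_{n,k}\|_\infty\le a_{n,k}$. The next three lemmas are proved at the end of the section.

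\begin{lemma}\label{penrose}
For $n\ge1$,
\[
\sum_{k\ge0}a_{n,k}\bar z^k\le\kappa^{n-1}e^{nt},\qquad\sum_{k\ge1}k\,a_{1,k}\bar z^k\le\frac{te^t}{1-t}.
\]
\end{lemma}

We use formal power series $G=\sum_MG_MM$, where $M$ runs over the monomials in commuting variables $x_0,x_1,\ldots$ and the coefficients $G_M$ are numbers or bounded functions. The norm $\|G\|_{(r)}:=\sum_M\|G_M\|_\infty\,r^{\deg M}$ is submultiplicative. We write $G|_N$ for the value of $G$ at
\[
x_i=\frac{(N-i)_+}{|\La|},\qquad i\ge0 .
\]
It is defined if $\|G\|_{(r)}<\infty$ and $N\le r|\La|$. For $X_j:=x_0x_1\cdots x_{j-1}$ we have $X_j|_N=P_N(j)$.

\begin{lemma}\label{inv}
There are unique power series $z_0,z_1,\ldots$ without constant term such that
\begin{equation}\label{system}
x_i=\sum_{k\ge0}b_k\,z_iz_{i+1}\cdots z_{i+k},\qquad i\ge0 .
\end{equation}
They satisfy $\|z_i\|_{(r)}\le\bar z$, and the variables occurring in any monomial of $z_i$ form a set $\{x_i,x_{i+1},\ldots,x_D\}$ with $D\ge i$. On a torus, for all integers $0\le N\le r|\La|$ and $j\ge1$,
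\begin{equation}\label{ratio}
Z_N>0\qquad\text{and}\qquad Z_{N-j}/Z_N=(z_0z_1\cdots z_{j-1})|_N .
\end{equation}
\end{lemma}

Call a monomial \emph{gapless} if its variables form a set $\{x_0,\ldots,x_{D-1}\}$.

\begin{lemma}\label{pos}
For such a monomial $M$, of degree $j$, there are integers $s_l\ge0$ with $s_j=1$ such that
\[
M|_N=\sum_{l=D}^js_l\,|\La|^{l-j}P_N(l)\qquad\text{for all }N\ge0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $x_i$ divides $z_i$, each nonempty $A\subset\{1,\ldots,n\}$ defines a power series $G_A$ through
\[
X_{|A|}\,G_A=\sum_{k\ge0}\Phi_{|A|,k}(q_A)\,z_0z_1\cdots z_{|A|+k-1}.
\]
By Lemmas~\ref{penrose} and \ref{inv}, $\|G_A\|_{(r)}\le(\kappa e^t\bar z/r)^{|A|}$, and the monomials of $X_{|A|}G_A$ are gapless. By \eqref{mayer} and \eqref{ratio}, $\rho^{(|A|)}_{\La,N}(q_A)=(X_{|A|}G_A)|_N$. For a partition $\pi$ write
\[
X_\pi:=\prod_{A\in\pi}X_{|A|},\qquad \mu(\pi)\prod_{A\in\pi}G_A=:\sum_My_{\pi,M}\,M .
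\]
The sum $\sum_\pi|\mu(\pi)|$ is at most the number of ordered partitions, hence at most $2^nn!$. So \eqref{trunc} gives
\begin{equation}\label{main}
u^{(n)}_{\La,N}=\sum_{\pi,M}y_{\pi,M}\,(X_\pi M)|_N,\qquad
\sum_{\pi,M}\|y_{\pi,M}\|_\infty\,r^{\deg M}\le n!\Big(\frac{2\kappa e^t\bar z}r\Big)^n .
\end{equation}

Fix a term with $y_{\pi,M}\ne0$ and put $j=\deg M$. Lemma~\ref{pos} expands $X_\pi|_N$ in the $X_m|_N$ with $\max_{A\in\pi}|A|\le m\le n$. For these $m$ the monomial $X_mM$ is gapless, because the monomials of each $X_{|A|}G_A$ are. Applying Lemma~\ref{pos} to it, we obtain
\begin{equation}\label{theta}
(X_\pi M)|_N=\sum_{m=1}^n\sum_{k=0}^j\theta_{m,k}\,P_N(m+k),\qquad\theta_{m,k}\ge0,\quad\theta_{n,j}=1,
\end{equation}
where $\theta_{m,k}=\theta_{m,k}(\pi,M)$ does not depend on $N$. Define
\begin{equation}\label{B}
B_\La(n,m,k):=\sum_{\pi,M:\ \deg M\ge k}\theta_{m,k}(\pi,M)\,y_{\pi,M}.
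\end{equation}
The left hand side of \eqref{theta} is at most $\rho^{n+j}$, and the terms on the right are nonnegative. Hence
\[
\sum_{m=1}^nP_N(m+k)\sum_{\pi,M:\ \deg M\ge k}\theta_{m,k}\|y_{\pi,M}\|_\infty
\le\rho^n\Big(\frac\rho r\Big)^k\sum_{\pi,M}\|y_{\pi,M}\|_\infty\,r^{\deg M}.
\]
This shows that \eqref{B} converges absolutely for $m+k\le N$, and it proves \eqref{bound}. It also allows us to insert \eqref{theta} in \eqref{main} and rearrange, which gives \eqref{un}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{penrose}]
For disjoint sets $W$ and $S$ of white and black vertices, let $\varphi(W;S)$ be the sum of $\prod f_{i,j}$ over the graphs on $W\cup S$ in which every black vertex is joined to a white one. Remove a vertex $v\in W$, and let $L$ be the set of its black neighbours. Then
\[
\varphi(W;S)=\prod_{i\in W\setminus\{v\}}(1+f_{v,i})\sum_{L\subset S}\ \prod_{l\in L}f_{v,l}\ \varphi\big((W\setminus\{v\})\cup L;\,S\setminus L\big).
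\]
Given $q_W$, stability provides a $v$ with $\sum_{i\in W\setminus\{v\}}V_\La(q_v-q_i)\ge-2B$, and then the first product is at most $\kappa$. Hence, for $n+k\ge2$,
\[
a_{n,k}\le\kappa\sum_{j=0}^k\frac{C(\beta)^j}{j!}\,a_{n-1+j,\,k-j},
\]
where $a_{1,0}=1$ and $a_{0,k}=0$ for $k\ge1$. Let $T(z)=\sum_{j\ge1}j^{j-1}(\kappa C(\beta)z)^j/j!$ be the tree function, which solves $T=\kappa C(\beta)ze^T$. We have
\[
\kappa\sum_{j\ge0}\frac{(C(\beta)z)^j}{j!}\,\kappa^{n-2+j}e^{(n-1+j)T}=\kappa^{n-1}e^{nT}.
\]
By induction on $n+k$, therefore, $a_{n,k}$ is at most the coefficient of $z^k$ in $\kappa^{n-1}e^{nT}$. Both claims follow, since $T(\bar z)=t$ and $\bar zT'(\bar z)=t/(1-t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inv}]
Write \eqref{system} as $z_i=x_i-\sum_{k\ge1}b_kz_i\cdots z_{i+k}$. The terms of degree $l$ on the right involve only terms of degree less than $l$ of the unknowns. This determines the $z_i$ recursively. The claim about the variables follows by induction, because a union of integer intervals starting at $i,i+1,\ldots,i+k$ is an interval starting at $i$. If the parts of degree less than $l$ of all the $z_i$ have norm at most $\bar z$, then the parts of degree at most $l$ have norm at most
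\[
r+\sum_{k\ge1}a_{1,k}\bar z^{k+1}\le r+(e^t-1)\bar z=\bar z .
\]
Hence $\|z_i\|_{(r)}\le\bar z$.

Put $\xi_i:=z_i|_N$. We show that $Z_{N-i-1}=\xi_iZ_{N-i}$ by downward induction on $i$. For $i\ge N$ both sides vanish, since $x_i$ divides $z_i$. For $i<N$, \eqref{rec} and the induction hypothesis give
\[
\frac{N-i}{|\La|}\,Z_{N-i}=Z_{N-i-1}\sum_{k\ge0}b_k\,\xi_{i+1}\cdots\xi_{i+k}.
\]
Multiply by $\xi_i$, use \eqref{system} and cancel $(N-i)/|\La|$. This completes the induction. Thus $Z_{N-j}=\xi_0\cdots\xi_{j-1}Z_N$, and the case $j=N$ shows that $Z_N\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pos}]
The monomial $M$ is the product of $X_D$ and further variables $x_i$ with $i<D$. Start from $X_D|_N=P_N(D)$ and multiply by these one at a time, using
\[
x_i|_N\,P_N(l)=P_N(l+1)+\frac{l-i}{|\La|}\,P_N(l)\qquad(l>i).\qedhere
\]
\end{proof}

\section{Leading order terms, proof of Theorem \ref{thm2}}\label{pf2}

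Let $\Psi_{n,k}$ be the total weight of the connected graphs, and put $b(z):=\sum_kb_kz^k$. We need two facts about graphs, which we prove after the theorem.

\begin{lemma}\label{core}
For $n\ge2$, as formal power series in $z$,
\[
\sum_{k\ge0}\Psi_{n,k}\,z^k=b(z)^n\sum_{k\ge0}\bar B_\La(n,k)\,\big(zb(z)\big)^k .
\]
\end{lemma}

\begin{lemma}\label{limit}
As $\La\uparrow\R^d$, the weight of a connected graph converges to its weight in $\R^d$, uniformly on bounded sets. For $n=2$ the convergence also holds in $L^1(\R^d)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
Set all the $x_i$ equal to one variable $x$. The recursion for $z_i$ no longer depends on $i$, so all the $z_i$ become the same series $z=z(x)$. It satisfies $x=zb(z)$ and $\|z\|_{(r)}\le\bar z$. The series $G_A$ becomes $(z/x)^{|A|}\sum_k\Phi_{|A|,k}(q_A)z^k$. Splitting graphs into connected components shows that $\sum_k\Phi_{n,k}z^k$ and $\sum_k\Psi_{n,k}z^k$ are related as $\rho^{(n)}$ and $u^{(n)}$ are in \eqref{trunc}. Together with Lemma~\ref{core}, this gives
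\begin{equation}\label{diag}
\sum_{\pi,M}y_{\pi,M}\,x^{\deg M}=\Big(\frac zx\Big)^n\sum_{k\ge0}\Psi_{n,k}\,z^k=\sum_{k\ge0}\bar B_\La(n,k)\,x^k .
\end{equation}
By the bound in \eqref{main},
\begin{equation}\label{sup}
\sum_{k\ge0}r^k\|\bar B_\La(n,k)\|_\infty\le C_n .
\end{equation}
Neither that bound nor \eqref{diag} involves $N$, so \eqref{sup} holds for $\La=\R^d$ too. It implies \eqref{Bbar}.

By \eqref{diag}, the terms of \eqref{theta} with $(m,k)=(n,j)$ contribute exactly $\delta_{n,m}\bar B_\La(n,k)$ to \eqref{B}. The remainder $R_\La$ comes from the other terms. These are nonnegative, and their sum is
\begin{equation}\label{defect}
(X_\pi M)|_N-P_N(n+j)\le\rho^{n+j}-P_N(n+j)\le\frac{(n+j)^2\rho^{n+j-1}}{|\La|},
\end{equation}
where the last step uses $0\le\rho-x_i|_N\le(i+1)/|\La|$ for each factor of $P_N(n+j)$. Multiply \eqref{defect} by $\|y_{\pi,M}\|_\infty$ and sum over $\pi$ and $M$ with $j=\deg M\ge k$. By \eqref{main} we obtain \eqref{rem}, for any $c<\log(r/\rho)$ and a suitable $K$.

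Since $(X_\pi M)|_N$ lies between $P_N(n+j)$ and $\rho^{n+j}$, the right hand side of \eqref{defect} also bounds its distance from $\rho^{n+j}$. Replacing it by $\rho^{n+j}$ in \eqref{main} and using \eqref{diag} gives \eqref{equiv}.

Finally, $P_N(m+k)\to\rho^{m+k}>0$, so \eqref{rem} shows that $R_\La(n,m,k)=O(1/|\La|)$. The limits now follow from Lemma~\ref{limit}, the series in \eqref{equiv} being dominated by \eqref{Bbar}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
A connected graph is articulation free if and only if, for all distinct vertices $v$ and $w$, some path avoiding $v$ leads from $w$ to a white vertex. Given a connected graph $g$, consider its articulation free subgraphs that contain all the white vertices. There is at least one, since a minimal connected subgraph containing the white vertices is a tree with white leaves. By the criterion, the union of two such subgraphs is another. So there is a largest one, $g_0$.

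The criterion also shows that a graph stays articulation free when two distinct vertices of it are joined by a new path. Hence, once the edges of $g_0$ are deleted from $g$, no component contains two vertices of $g_0$. Every component contains one, because $g$ is connected. Thus $g$ is obtained by attaching to each vertex $v$ of $g_0$ a connected graph rooted at $v$, possibly trivial, and these graphs are pairwise disjoint.

Conversely, attach such graphs to any articulation free $g_0$. A new vertex attached at $v$ cannot reach a white vertex while avoiding $v$, so $g_0$ is the largest articulation free subgraph of the result. The decomposition is therefore a bijection. By translation invariance, the graphs attached at $v$ contribute the factor $b(z)$, whatever the position $q_v$. A graph $g_0$ with $k$ black vertices thus contributes its weight times $z^kb(z)^{n+k}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
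Choose a spanning forest of $g$ with exactly one white vertex in each tree, and use the differences along its $k$ edges as integration variables in \eqref{weight}. Bound $|f|$ by $\kappa$ on the other edges. On the torus as in $\R^d$, the region where some variable is longer than $L$ contributes at most
\[
\kappa^{|E(g)|}\,k\,C(\beta)^{k-1}\int_{|q|>L}|e^{-\beta V(q)}-1|\,dq .
\]
On the remaining region the two integrands coincide if $q_1,\ldots,q_n$ lie in a given bounded set and $\ell$ is large. Let $\ell\to\infty$ and then $L\to\infty$. For the $L^1$ statement, put $q_1=0$ and argue in the same way with a spanning tree, integrating over $q_2$ as well.
\end{proof}

\section{Direct correlation function, proof of Theorem \ref{thm3}}\label{pf3}

The OZ equation holds order by order in the density:

\begin{lemma}\label{nodal}
For $k\ge0$,
\begin{equation}\label{OZk}
\bar B_\La(2,k)=\bar C_\La(k)+\sum_{i+j=k-1}\bar C_\La(i)*\bar B_\La(2,j).
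\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3}]
Integration over $q_2$ turns the second white vertex into a black one, so $\|\Psi_{2,k}\|_1\le(k+1)a_{1,k+1}$. By \eqref{diag},
\[
\sum_{k\ge0}\bar B_\La(2,k)\,x^{k+1}=\frac zx\sum_{k\ge0}\Psi_{2,k}\,z^{k+1}.
\]
Since $\|z\|_{(r)}\le\bar z$, Lemma~\ref{penrose} gives
\[
\sum_{k\ge0}r^{k+1}\|\bar B_\La(2,k)\|_1\le\frac{\bar z}r\sum_{k\ge1}k\,a_{1,k}\bar z^k\le\eta:=\frac{te^t}{(2-e^t)(1-t)} .
\]
The first condition in \eqref{t} says exactly that $\eta<1$. For $p\in\{1,\infty\}$ put $S_l:=\sum_{k\le l}r^k\|\bar C_\La(k)\|_p$, so that $S_{-1}=0$. By \eqref{OZk} and Young's inequality,
\[
S_l\le\sum_{k\ge0}r^k\|\bar B_\La(2,k)\|_p+\eta\,S_{l-1}.
\]
The sum on the right is at most $\eta/r$ for $p=1$, and is bounded by \eqref{sup} for $p=\infty$. Hence $S_l$ is bounded uniformly in $l$ and $\La$, which proves \eqref{Cbar}.

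The convergence of $c^{(2)}_{\La,N}$ follows from \eqref{Cbar} and Lemma~\ref{limit}. The limit is analytic because \eqref{Cbar} holds for every $\rho$ satisfying \eqref{range}. Put $h_\La:=\sum_k\rho^k\bar B_\La(2,k)$ and $c_\La:=\sum_k\rho^k\bar C_\La(k)$. Multiplying \eqref{OZk} by $\rho^k$ and summing gives
\[
h_\La=c_\La+\rho\,c_\La*h_\La .
\]
For $\La=\R^d$ this is \eqref{OZ}. On the torus, $\|h^{(2)}_{\La,N}-h_\La\|_\infty=O(1/|\La|)$ by \eqref{equiv}, and $\|c^{(2)}_{\La,N}-c_\La\|_p=O(e^{-cN})=O(1/|\La|)$ by \eqref{Cbar}. As $\|c^{(2)}_{\La,N}\|_1$ and $\|h_\La\|_\infty$ are uniformly bounded, \eqref{OZN} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nodal}]
Two-connected graphs are articulation free, and they give the first term. Let $g$ be articulation free with a cutpoint $v$. Each component of $g-v$ contains a white vertex, so $v$ is black and there are exactly two components, one containing $1$ and the other $2$. Cutting at $v$ produces articulation free graphs $g_1$ and $g_2$, with white vertices $1,v$ and $v,2$ respectively. Conversely, gluing two such graphs at $v$ produces an articulation free graph with cutpoint $v$.

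Fix a path from $1$ to $2$. It passes through all the cutpoints of $g$, and those that precede $v$ are the cutpoints of $g_1$. So $g_1$ is two-connected for exactly one $v$, the first. Suppose that $g_1$ and $g_2$ have $i$ and $j$ black vertices, with $i+j=k-1$. The black labels can be distributed among $v$, $g_1$ and $g_2$ in $k!/(i!\,j!)$ ways, and the integral over $q_v$ is the convolution.
\end{proof}

\section{Comparison with the polymer expansion}\label{comp}

In \cite{KT} the coefficients are defined by clusters of polymers. We check that, wherever that expansion converges, they agree with \eqref{B}. Denote them by $B^{\phi}(n,m,k)$. By definition, $m!\,k!\,|\La|^{-m-k}B^\phi(n,m,k)$ is the coefficient of $\alpha^n$ in the sum over the clusters that use $m$ given labels carrying a factor $\alpha\phi$ and $k$ further given labels.

For $a\le N'\le N$, consider the logarithm of the mean of $\prod_{i\le a}(1+\alpha\phi(q_i))$ in the system of $N'$ particles. Counting the choices of labels shows that its coefficient of $\alpha^n$ is
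\[
\sum_{m\le a}\sum_kP_a(m)\,P_{N'-m}(k)\,B^\phi(n,m,k).
\]
On the other hand, the first $a$ particles have correlation functions $X_{|A|}|_a\,G_A|_{N'}$. So $n!$ times the same coefficient is the integral against $\phi^{\otimes n}$ of
\[
\sum_{\pi,M}y_{\pi,M}\,X_\pi|_a\,M|_{N'}=\sum_{m\le a}\sum_kP_a(m)\,P_{N'-m}(k)\,B_\La(n,m,k).
\]
This identity is derived like \eqref{theta}, using $P_{N'}(m+k)=P_{N'}(m)P_{N'-m}(k)$. The choices $(a,N')=(m,m+k)$ give a triangular system, and therefore
\[
n!\,B^\phi(n,m,k)=\int_{\La^n}\phi^{\otimes n}\,B_\La(n,m,k).
\]
The factor $n!$ comes from the $n$ derivatives in $\alpha$. It is dropped in the arXiv version of \cite{KT}, whose formula for $h^{(n)}$ thus has an extra $1/n!$. The normalisation in \eqref{stell} is the one that gives $h^{(2)}=f+O(\rho)$ and \eqref{OZ}.

\begin{remark}
The constant in $R_\La(n,m,k)=O(1/|\La|)$ has to depend on $k$, which is why we state \eqref{rem} with weights. For hard rods of unit length on a circle of length $\ell$, the pair correlation function at contact is $P_N(2)\,\ell/(\ell-N)$. Taking finite differences in $N$ gives $B_\La(2,2,k)=\prod_{i=2}^{k+2}(1-i/\ell)^{-1}$ at contact, for $k\ge1$. There $\bar B_\La(2,k)$ does not depend on $\ell$ for large $\ell$, so $\ell\,R_\La(2,2,k)\to(k+1)(k+4)/2$.
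\end{remark}

\begin{remark}\label{torus}
Stability on the torus is automatic if $V\ge0$. If $V$ has finite range and $\ell$ is large, it follows from stability on $\R^d$ by periodic repetition of the configuration. In general it cannot be dispensed with, as the following example in $d=1$ shows.

Let $w$ be an even Schwartz probability density with $\hat w$ supported in $[-1,1]$, and put $W=w*w$. The function $W\operatorname{sgn}$ has a jump, so its Fourier transform is not supported in $[-1,1]$. Hence there is a real odd Schwartz function $\psi$, with $\hat\psi$ compactly supported outside $[-1,1]$, such that $\gamma:=\int_0^\infty\psi W>0$. Choose an even Schwartz function $V_0$ with $\hat V_0\ge4|\hat\psi|$ and $\hat V_0=0$ on $[-1,1]$. The potential
\[
V(q)=V_0(q)+\sum_{i\ge1}i^{-2}\big(\psi(q-2^i)+\psi(-q-2^i)\big)
\]
is bounded, integrable and positive definite, so it is stable on $\R$.

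Let $L=2^j$ and $\ell=2L$. Place the particles independently, each with density $w$ centred at $0$ or at $L$ with equal probability. The mean energy of a pair is $\frac12\int_{-L}^LVW_L$, where $W_L=\sum_{a\in\mathbb Z}W(\cdot-aL)$. Each translate in $V$, and $V_0$ too, is orthogonal to $W_L$ on $\R$. All except the two centred at $\pm L$ lie inside or outside $(-L,L)$, up to a total error $O(1/L)$. So this mean energy is $-(\gamma+o(1))j^{-2}$. Two applications of Jensen's inequality give, for the canonical mean,
\[
-\beta\langle H_\La\rangle\ge\log\frac{N!\,Z_N}{\ell^N}\ge\beta\binom N2\frac{\gamma+o(1)}{j^2}-O(Nj).
\]
Let $n_a$ be the number of particles in $[a,a+1)$. Since $\sum_a\sup_{[a,a+1]}|V|<\infty$, we have $|H_\La|=O(\sum_an_a^2)$. Hence $\langle n_0^2\rangle\to\infty$ as $j\to\infty$, for every $\rho>0$, and Theorem~\ref{thm1} fails even against a fixed test function.
\end{remark}

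\section{Application to liquid state theory}\label{LST}

The Percus-Yevick closure of \eqref{OZ} replaces $c^{(2)}$ by $f\,(1+\rho\,c^{(2)}*h^{(2)})$. The only two-connected graphs on two and three vertices are the edge and the triangle. Hence $\bar B_{\R^d}(2,0)=\bar C_{\R^d}(0)=f$ and $\bar C_{\R^d}(1)=f\,(f*f)$. By Section~\ref{pf3}, the series for $h^{(2)}$ and $c^{(2)}$ converge absolutely in $L^1$ and in $L^\infty$. We may therefore multiply them term by term. The orders $\rho^0$ and $\rho^1$ cancel, and as $\rho\to0$,
\[
\big\|c^{(2)}-f\,(1+\rho\,c^{(2)}*h^{(2)})\big\|_p=O(\rho^2),\qquad p\in\{1,\infty\}.
\]

\end{document}
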